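\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{il}[thm]{Illustration}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\ass}[1]{\textup{[#1]}}

\title{Optimal adaptive estimation of linear functionals\\ under multiplicative measurement errors}
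\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the price of adaptation when a linear functional of a density on $\R_+$ is estimated from data with multiplicative errors. A data-driven median-of-means version of the spectral cut-off estimator satisfies the oracle inequality of Brenner Miguel, Comte and Johannes under a second instead of an eighth moment, and with a smaller logarithmic weight. For point functionals such as the distribution function and for smooth errors, we construct one estimator that is optimally adaptive over all Mellin--Sobolev ellipsoids. It loses a logarithmic factor if the smoothness $s$ is at least $1/2$, which we show to be unavoidable, and it loses nothing if $s<1/2$. The lower bounds need conditions on the phases of the Mellin transforms, and counterexamples show that neither condition can be dropped. Without any assumption on decay or phase, we characterise all attainable adaptive rates by a modulus of continuity in an explicit norm.
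\end{abstract}

\section{Introduction}

In this paper we ask how accurately the value $\vt(f)$ of a linear functional can be estimated when the smoothness of $f$ is unknown. Here $f$ is the density of a positive random variable $X$, and the data $Y_1,\dots,Y_n$ are independent copies of $Y=XU$. The positive error $U$ is independent of $X$ and has a known density $g$, so that $Y$ has the density
\[
f_Y(y)=(f*g)(y)=\int_0^\infty f(x)g(y/x)x^{-1}\,dx,\qquad y>0 .
\]
A uniformly distributed error gives the multiplicative censoring model of \citet{V89}. For general errors, \citet{BG20} use the Mellin transform to estimate $f$ at a point.

Our starting point is \citet{BCJ21}, cited below as BCJ. They consider a spectral cut-off estimator of $\vt(f)$ and prove an oracle inequality for a data-driven cut-off, assuming an eighth moment. Suppose that the Mellin transforms of $g$ and of the functional decay polynomially with exponents $\gamma$ and $p$, and that $f$ has Mellin--Sobolev smoothness $s$. They state the adaptive rate $n^{-\rho}\log n$, where
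\[
\rho=\frac{2s+2p-1}{2s+2\gamma}.
\]
They also give the lower bound $n^{-\rho}$ for the density, the distribution function and the survival function, if $s$ and $\gamma$ are integers and $g$ has bounded support. Whether the logarithm is needed is not addressed. \citet{JS26} extend the upper bounds and the data-driven selection to an unknown error distribution.

More is known for additive errors. \citet{BC09} show that a logarithmic loss cannot be avoided in adaptive point-wise density estimation. \citet{P17} proves minimax lower bounds for general functionals under a condition on the phase. In the critical case $p=\gamma+1/2$ her upper and lower bounds differ by a factor $\log n$. \citet{DGJ11} treat the distribution function. Their lower bound requires $s>1/2$, and their adaptive estimator loses a factor depending on $n$.

These results suggest that $n^{-\rho}$ is always the minimax rate and $(\log n/n)^\rho$ always the best adaptive rate. We prove that both statements hold under natural conditions and fail in general. First, the oracle inequality holds under a second moment (Theorem~\ref{thm:oracle}), and the estimator attains $(\log n/n)^\rho$ uniformly over every Mellin--Sobolev ellipsoid (Theorem~\ref{thm:upper}). Second, for point functionals the optimal adaptive rate is
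\[
n^{-\rho}\quad\text{if } s<1/2,\qquad\qquad (\log n/n)^{\rho}\quad\text{if } s\ge1/2 ,
\]
and in the critical case it is $\log n/n$ (Theorems~\ref{thm:free} and~\ref{thm:lower}). Adaptation is free below $s=1/2$ because densities are non-negative. Third, without conditions on the phases the minimax rate can be polynomially faster than $n^{-\rho}$ (Proposition~\ref{pr:counter}). Theorem~\ref{thm:general} then describes the attainable rates for an arbitrary functional.

Several of our tools are classical. The median of means goes back to \citet{NY83}; see also \citet{DLLO16}. The selection rule follows \citet{L90} and \citet{GL11}, with level-dependent weights as in \citet{LLP08}. The lower bounds use the argument of \citet{BL96}. Moduli of continuity for linear functionals are due to \citet{DL91}; see \citet{JN09} and \citet{PW19} for independent observations. Theorem~\ref{thm:general} is an analogue of the white noise theory of \citet{CL05}, who also discuss free adaptation under monotonicity constraints. Its proof uses pairwise one-sided estimators as in that paper and in \citet{JN20}.

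Section~\ref{sec:dd} introduces the estimator and states the oracle inequality. Section~\ref{sec:mm} contains the upper bounds, the lower bounds, the counterexamples and the general characterisation. All proofs are in the appendix.

\section{Data-driven estimation}\label{sec:dd}

We fix $c\in\R$ and write $a:=c-1$ and $\jb t:=(1+t^2)^{1/2}$. The Fourier transform is $\F\phi(t):=\int e^{itu}\phi(u)\,du$, and $\|\phi\|_{H^r}^2:=\int\jb t^{2r}|\F\phi(t)|^2dt$ for $r\in\R$. We write $\E_f$ and $\P_f$ when $X$ has density $f$, and we put $\sigma_f:=\E_fX^{2a}$.

\paragraph{Mellin transform}
For $b\in\R$ and a function $h$ on $\R_+$ let $h^{[b]}(u):=e^{bu}h(e^u)$, $u\in\R$. The Mellin transform of $h$ at the development point $b$ is
\[
\M_b[h](t):=\int_0^\infty x^{b-1+it}h(x)\,dx=\F[h^{[b]}](t).
\]
The function $(h_1*h_2)^{[b]}$ is the additive convolution of $h_1^{[b]}$ and $h_2^{[b]}$, whence $\M_b[h_1*h_2]=\M_b[h_1]\M_b[h_2]$. Note that $f^{[1]}$ is the density of $\log X$. Our basic assumption on the error is
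\begin{itemize}
\item[\ass{G0}] $G:=\operatorname{ess\,sup}_{x>0}x^{2c-1}g(x)<\infty$, $\E U^{2a}<\infty$, and $\M_c[g]$ has no zeros.
\end{itemize}

\paragraph{Linear functional}
Let $\Psi:\R\to\mathbb C$ be locally bounded and Hermitian, that is, $\Psi(-t)=\overline{\Psi(t)}$. If $\Psi\M_c[f]$ is integrable, we set
\[
\vt(f):=\frac1{2\pi}\int_\R\Psi(-t)\M_c[f](t)\,dt,\qquad
\bias_k(f):=\frac1{2\pi}\int_{|t|>k}|\Psi(t)\M_c[f](t)|\,dt ,
\]
and we write $\vt_k(f)$ for the first integral restricted to $[-k,k]$.

\begin{il}\label{il:ex}
Let $x_o>0$. The choice $\Psi(t)=x_o^{-c+it}$ gives the value $f(x_o)$. For $c<1$, the choice $\Psi(t)=x_o^{1-c+it}/(1-c+it)$ gives the distribution function at $x_o$. For $c>1$, the negative of this function gives the survival function at $x_o$.
\end{il}

\paragraph{Estimation strategy}
For a bounded Hermitian function $\Phi$ with compact support define the real function
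\[
H[\Phi](y):=\frac1{2\pi}\int_\R\frac{\Phi(-t)}{\M_c[g](t)}\,y^{a+it}\,dt,\qquad y>0 .
\]
Let $H_k:=H[\Psi\one_{[-k,k]}]$ and $\Delta(k):=(2\pi)^{-1}\int_{-k}^k|\Psi/\M_c[g]|^2$. The spectral cut-off estimator of BCJ is $\bar\vt_k:=n^{-1}\sum_{i=1}^nH_k(Y_i)$. The next statement is essentially their Proposition~2.4.

\begin{pr}\label{pr:mom}
Under \ass{G0}, every density $f$ with $\sigma_f<\infty$ satisfies
\[
\E_fH[\Phi](Y)=\frac1{2\pi}\int_\R\Phi(-t)\M_c[f](t)\,dt,\qquad
\E_fH[\Phi](Y)^2\le\frac{G\sigma_f}{2\pi}\int_\R\Big|\frac{\Phi}{\M_c[g]}\Big|^2 .
\]
In particular, $\E_f(\bar\vt_k-\vt(f))^2\le\bias_k(f)^2+\sigma_fG\Delta(k)/n$.
\end{pr}

We replace the sample mean by a median of means. For an integer $1\le Q\le n$, form $Q$ disjoint blocks of $\lfloor n/Q\rfloor$ observations. Let $\Med_Q(H)$ be the (lower) median of the $Q$ block averages of $H(Y_i)$. For $Q>n$ put $\Med_Q(H):=0$.

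\paragraph{The non-parametric case}
If $\Delta$ is bounded, a sufficiently large cut-off gives the rate $1/n$. We therefore assume that $\Delta(k)\to\infty$. For $j=0,\dots,J:=\lceil\log_2n\rceil$ let
\[
k_j:=\max\{k\ge0:G\Delta(k)\le2^j\},\qquad Q_j:=2^{10}(j+1),\qquad \widehat\vt_j:=\Med_{Q_j}(H_{k_j}).
\]
Given a constant $\chi>0$, define
\[
\widehat\sigma:=\frac1{n\,\E U^{2a}}\sum_{i=1}^nY_i^{2a},\qquad
\widehat v_j:=\Big(\frac{\chi\widehat\sigma2^jQ_j}{n}\Big)^{1/2},\qquad
\widehat A_j:=\max_{j\le l\le J}\big(|\widehat\vt_l-\widehat\vt_j|-\widehat v_l\big)_+ .
\]
Let $\widehat\jmath$ be the smallest minimiser of $\widehat A_j+\widehat v_j$. Our estimator is $\widehat\vt:=\widehat\vt_{\widehat\jmath}$.

\begin{thm}\label{thm:oracle}
Assume \ass{G0} and $\Delta(k)\to\infty$, and let $\chi\ge72$. Let $f$ be a density with $\sigma_f<\infty$ for which $\Psi\M_c[f]$ is integrable. Put $W:=Y^{2a}/\E_fY^{2a}$ and let $\tau_f<\infty$ be the smallest $\tau$ with $\E_f\min(W,\tau)\ge3/4$. Then, with a numerical constant $C$,
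\begin{align*}
\E_f(\widehat\vt-\vt(f))^2\le{}&C\chi\inf_{k:\,G\Delta(k)\le n}\Big\{\bias_k(f)^2+\frac{\sigma_f(1+G\Delta(k))\log(e+G\Delta(k))}{n}\Big\}\\
&+C\sigma_f\log(en)\exp\Big(-\frac n{48\tau_f}\Big).
\end{align*}
\end{thm}

Theorem~2.9 of BCJ assumes $\E_fY^{8a}<\infty$, restricts the infimum to integers $k\le\sqrt n/(\log n)^2$, and has the weight $\log n$ in place of $\log(e+G\Delta(k))$. Since $\tau_f\le\E_fW^2$, the right-hand side above is at most a constant multiple of theirs. The weight is of smaller order whenever the optimal $\Delta(k)$ grows more slowly than every power of $n$.

\section{Minimax theory}\label{sec:mm}

For $s\ge0$ and $L>0$ consider the Mellin--Sobolev ellipsoid of densities
\[
\D^s_c(L):=\big\{f\text{ density on }\R_+:\ \|f^{[c]}\|_{H^s}^2\le L,\ \sigma_f\le L\big\}.
\]
We write $\mathcal R_n(\widehat\theta;s,L):=\sup_{f\in\D^s_c(L)}\E_f(\widehat\theta-\vt(f))^2$ for the maximal risk of an estimator $\widehat\theta$. Following BCJ, we use the decay conditions
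\begin{itemize}
\item[\ass{G1}] $|\M_c[g](t)|\asymp\jb t^{-\gamma}$ on $\R$, for some $\gamma>0$;
\item[\ass{$\Psi$1}] $|\Psi(t)|\asymp\jb t^{-p}$ on $\R$, for some $p\in\R$.
\end{itemize}
We call $s$ \emph{admissible} if $s\ge0$ and $s>1/2-p$, and we put
\[
\beta:=s+p-\tfrac12,\qquad\nu:=\gamma-p+\tfrac12,\qquad\rho:=\frac{\beta}{s+\gamma}=1-\frac\nu{s+\gamma}.
\]
For $\nu<0$ the function $\Delta$ is bounded, so we assume $\nu\ge0$. Conditions \ass{G0} and \ass{G1} together force $\gamma>1/2$, because $\int|\M_c[g]|^2=2\pi\int x^{2c-1}g(x)^2dx\le2\pi G$.

\paragraph{Upper bound}
For $c\ne1$ the quantity $\tau_f$ is unbounded on $\D^s_c(L)$, so Theorem~\ref{thm:oracle} gives no uniform rate. Nevertheless, the estimator needs no further moment. Let $u_g$ be a median of $U^{2a}$, and fix from now on $\chi\ge768\,\E U^{2a}/u_g$. This implies $\chi\ge72$.

\begin{thm}\label{thm:upper}
Assume \ass{G0}, \ass{G1} and \ass{$\Psi$1}. For every admissible $s$ and every $L>0$ there is a constant $C$ such that, for all $n\ge2$:
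\begin{itemize}
\item[(i)] if $\nu>0$, then $\mathcal R_n(\widehat\vt;s,L)\le C(\log n/n)^\rho$;
\item[(ii)] if $\nu=0$ and $k=n^{1/(2\gamma)}$, then $\mathcal R_n(\bar\vt_k;s,L)\le C\log n/n$.
\end{itemize}
\end{thm}

We now remove the logarithm for $s<1/2$. We call $\vt$ a \emph{point functional} if
\begin{itemize}
\item[\ass{$\Psi$1$'$}] $\Psi(t)=x_o^{it}\Psi_o(t)$ for some $x_o>0$ and some $\Psi_o\in C^2(\R)$ with $|\Psi_o^{(l)}(t)|\le C\jb t^{-p-l}$ for $l=0,1,2$.
\end{itemize}
All functionals in Illustration~\ref{il:ex} are of this type. Since $f\ge0$, a large bias at some resolution requires a large mass of $f$ near $x_o$, and this mass can be estimated. To exploit this, fix an even $K\in C^\infty(\R)$ with $\one_{[-1/2,1/2]}\le K\le\one_{[-1,1]}$. Let $\kappa:=\gamma-1/2$, and for $j\ge0$ define
\[
\Psi_j(t):=K(2^{-j}t)\Psi(t),\quad
\Gamma_j(t):=x_o^{it}2^{-j}(1-2^{-j}|t|)_+^2,\quad
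\varsigma_j:=\frac{2^{j\nu}}{\sqrt n},\quad\mu_j:=\frac{2^{j\kappa}}{\sqrt n}.
\]
The mean of $H[\Gamma_j](Y)$ measures the mass of $f$ in a window of width $2^{-j}$ around $x_o$. With the fixed number $Q_o:=\lceil16+8\nu/\kappa\rceil$ of blocks, let
\[
\widetilde\vt_j:=\Med_{Q_o}(H[\Psi_j]),\qquad\widetilde m_j:=\Med_{Q_o}(H[\Gamma_j]),\qquad
\widetilde\jmath:=\min\Big\{j\ge0:\min_{0\le l\le j}|\widetilde m_l|\le\mu_j\Big\}.
\]
A preliminary test decides between $\widetilde\vt_{\widetilde\jmath}$ and $\widehat\vt$. Put $j_\circ:=\lceil\log_2n/(2\gamma+1)\rceil$ and $Q_\circ:=\lceil4\log_2n\rceil$. Let $\check\vt:=\Med_{Q_\circ}(H[\Psi_{j_\circ}])$ and $\check m:=\Med_{Q_\circ}(H[\Gamma_{j_\circ}])$, and set
\[
\widehat\vt^\star:=\begin{cases}
\text{the point of }[\check\vt-\varsigma_{j_\circ}\log n,\ \check\vt+\varsigma_{j_\circ}\log n]\text{ nearest to }\widehat\vt,&\text{if }\check m\le\mu_{j_\circ}\log n,\\
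\widetilde\vt_{\widetilde\jmath},&\text{otherwise.}
\end{cases}
\]
This estimator depends neither on $s$ nor on $L$. If $p\le0$, no admissible $s$ lies below $1/2$, and we put $\widehat\vt^\star:=\widehat\vt$ instead.

\begin{thm}\label{thm:free}
Assume \ass{G0}, \ass{G1}, \ass{$\Psi$1}, \ass{$\Psi$1$'$} and $\nu>0$. For every admissible $s$ and every $L>0$ there is a constant $C$ such that, for all $n\ge2$,
\[
\mathcal R_n(\widehat\vt^\star;s,L)\le C\begin{cases}n^{-\rho},&s<1/2,\\(\log n/n)^\rho,&s\ge1/2.\end{cases}
\]
\end{thm}

\paragraph{Lower bound}
Conditions \ass{G1} and \ass{$\Psi$1} concern absolute values only. For the lower bounds we also control the phases:
\begin{itemize}
\item[\ass{G1$'$}] for $b\in\{1,c\}$ we have $\E U^{b-1}<\infty$, $\M_b[g]\in C^1(\R)$ and $|\M_b[g](t)|+|\M_b[g]'(t)|\le C\jb t^{-\gamma}$;
\item[\ass{$\Psi$1$''$}] the function $\Psi/|\Psi|$ is Lipschitz continuous.
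\end{itemize}
Under \ass{$\Psi$1}, every point functional satisfies \ass{$\Psi$1$''$}. Condition \ass{G1$'$} is of the kind introduced by \citet{F91}. It follows from the hypotheses of the lower bound in BCJ, which include $c>1/2$, $\operatorname{supp}g\subseteq[0,1]$ and $|\M_{1/2}[g](t)|\le C\jb t^{-\gamma}$. Indeed, $(1+z)^\gamma\int x^{z-1}g(x)\,dx$ is then bounded on $\operatorname{Re}z\ge1/2$ by the Phragm\'en--Lindel\"of principle, and Cauchy's estimate bounds the derivative.

Let $f_o$ be the density for which $f_o^{[1]}(u)$ is proportional to $\jb u^{-2}(1+e^{2au})^{-1}$. Then $f_o^{[c]}(u)$ is proportional to $\jb u^{-2}/\cosh(au)$, so $L_o(s):=4(\|f_o^{[c]}\|_{H^s}^2+\sigma_{f_o})$ is finite for every $s$.

\begin{thm}\label{thm:lower}
Assume \ass{G1$'$} with $\gamma>0$, \ass{$\Psi$1}, \ass{$\Psi$1$''$} and $\nu\ge0$. Let $s$ be admissible and $L\ge L_o(s)$.
\begin{itemize}
\item[(i)] There is $c_o>0$ such that, for all large $n$,
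\[
\inf_{\widehat\theta}\mathcal R_n(\widehat\theta;s,L)\ge c_o\begin{cases}n^{-\rho},&\nu>0,\\ \log n/n,&\nu=0.\end{cases}
\]
\item[(ii)] Let $\nu>0$, $s\ge1/2$ and $\rho'>\rho$. There is $c_o>0$ such that, for all large $n$, every estimator with $\E_{f_o}(\widehat\theta-\vt(f_o))^2\le n^{-\rho'}$ satisfies $\mathcal R_n(\widehat\theta;s,L)\ge c_o(\log n/n)^\rho$.
\end{itemize}
\end{thm}

For $\nu>0$ the exponent $\rho$ increases strictly with $s$. Hence (ii) applies to every estimator that is minimax up to logarithms over some $\D^{s'}_c(L')$ with $s'>s$ and $L'\ge L_o(s')$. In this sense the adaptive rates below are optimal.

\begin{co}\label{co:table}
Assume \ass{G0}, \ass{G1}, \ass{G1$'$}, \ass{$\Psi$1} and \ass{$\Psi$1$'$}. For all admissible $s$ and all $L\ge L_o(s)$ the rates over $\D^s_c(L)$ are as follows.
\begin{center}\upshape
\begin{tabular}{lccc}
\toprule
&minimax rate&optimal adaptive rate&attained by\\
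\midrule
$\nu>0$, $s<1/2$&$n^{-\rho}$&$n^{-\rho}$&$\widehat\vt^\star$\\
$\nu>0$, $s\ge1/2$&$n^{-\rho}$&$(\log n/n)^\rho$&$\widehat\vt^\star$\\
$\nu=0$&$\log n/n$&$\log n/n$&$\bar\vt_k$, $k=n^{1/(2\gamma)}$\\
\bottomrule
\end{tabular}
\end{center}
\end{co}

The minimax upper bound for $\nu>0$ is Theorem~3.1 of BCJ; it follows from Proposition~\ref{pr:mom} with $k=n^{1/(2s+2\gamma)}$. At $\nu=0$ that theorem states the rate $1/n$, which has to be corrected by the factor $\log n$.

\begin{il}
Let $U$ be uniform on $(0,1)$ and $c>1/2$. Then $\M_b[g](t)=1/(b+it)$, so \ass{G0}, \ass{G1} and \ass{G1$'$} hold with $\gamma=1$. For the distribution function and the survival function we have $p=1$. The optimal adaptive rate is thus $n^{-(2s+1)/(2s+2)}$ for $0\le s<1/2$, and $(\log n/n)^{(2s+1)/(2s+2)}$ for $s\ge1/2$. For $f(x_o)$ it is $(\log n/n)^{(2s-1)/(2s+2)}$ for all $s>1/2$.
\end{il}

\paragraph{Regularity assumptions}
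Neither phase condition can be omitted from Theorem~\ref{thm:lower}.

\begin{pr}\label{pr:counter}
Let $c=1$, $s>1/2$ and $L>0$. In both of the following cases \ass{G0}, \ass{G1} and \ass{$\Psi$1} hold with $p=0$, and for $k=n^{1/(2s+2\gamma-1)}$ we have
\[
\mathcal R_n(\bar\vt_k;s,L)\le Cn^{-(2s-1)/(2s+2\gamma-1)}=o(n^{-\rho}).
\]
\begin{itemize}
\item[(i)] $U$ is uniform on $(0,1)$, so that $\gamma=1$, and $\Psi(t)=e^{it|t|}$.
\item[(ii)] $\vt(f)=f(1)$, and $g$ is a suitable density with $\gamma=2$.
\end{itemize}
\end{pr}

In general, then, the rate is not determined by $|\Psi|$ and $|\M_c[g]|$. It is determined by the norm
\[
N(h):=\sum_{m\in\mathbb Z}(1+e^{am})\,\|h^{[1]}\|_{L^2[m,m+1]}
\]
and the associated modulus between two classes,
\[
\omega(\varepsilon;s,s'):=\sup\big\{|\vt(f)-\vt(f')|:\ f\in\D^s_c(L),\ f'\in\D^{s'}_c(L),\ N(g*(f-f'))\le\varepsilon\big\}.
\]
The only assumption on the error is now
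\begin{itemize}
\item[\ass{G0$'$}] $\sum_{m\in\mathbb Z}(1+e^{2am})\operatorname{ess\,sup}_{[m,m+1]}g^{[1]}<\infty$.
\end{itemize}
In particular, $\M_c[g]$ may have zeros and may decay at any speed.

\begin{thm}\label{thm:general}
Assume \ass{G0$'$}. Let $\emptyset\ne S\subseteq[0,s_1]$ and $L\ge L_1$, where $L_1$ depends only on $c$ and $s_1$. Let $\vt$ be any real linear functional defined on the classes $\D^s_c(L)$, $s\in S$. Let $\psi:S\to(0,\infty)$ be bounded and bounded away from zero. Then, for every $n\ge1$,
\[
\inf_{\widehat\theta}\sup_{s\in S}\frac{\mathcal R_n(\widehat\theta;s,L)^{1/2}}{\psi(s)}\ \asymp
\sup_{\substack{s,s'\in S\\ \psi(s')\le\psi(s)}}\frac1{\psi(s)}\,\omega\bigg(\sqrt{\frac{1+\log(\psi(s)/\psi(s'))}n};s,s'\bigg),
\]
with constants depending only on $g$, $c$ and $L$. In particular, the minimax risk over $\D^s_c(L)$ is of order $\omega(n^{-1/2};s,s)^2$.
\end{thm}

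\begin{rem}
The numerical constants in our procedures are large and have not been optimised. As in BCJ, the upper bounds of Theorems~\ref{thm:upper} and~\ref{thm:free} need $G<\infty$, so they do not cover $\gamma\le1/2$. The estimator behind Theorem~\ref{thm:general} depends on $L$ and is obtained from a separation theorem, whereas $\widehat\vt$ and $\widehat\vt^\star$ are explicit and fully data-driven.
\end{rem}

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{subsection}

\subsection{Proofs of Section~\ref{sec:dd}}

\paragraph{Useful inequalities}
We use Chernoff's bound in the following form. If $W_1,\dots,W_n$ are i.i.d.\ in $[0,T]$ with mean $\mu$, and $0<\delta<1$, then
\begin{equation}\label{eq:chernoff}
\P\Big(n^{-1}\textstyle\sum_iW_i\le(1-\delta)\mu\Big)\le\exp\big(-\delta^2n\mu/(2T)\big).
\end{equation}

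\begin{lem}\label{lem:mom}
\begin{itemize}
\item[(i)] Let $\E_fH(Y)^2\le v$ and $R:=|\Med_Q(H)-\E_fH(Y)|/\sqrt{vQ/n}$. Then $\P_f(R>t)\le(3/t)^Q$ for all $t>0$. Consequently, $\E_fR^q\le2\cdot3^q$ for $1\le q\le Q/2$, and $\E_f(R-6)_+^2\le36\cdot2^{-Q}$ for $Q\ge4$.
\item[(ii)] Let $Q\le n$, and let $\tilde f$ be a density with $f\ge(1-\frac Q{32n})\tilde f$ and $\E_{\tilde f}H(Y)^2\le v$. Then
\[
\P_f\big(|\Med_Q(H)-\E_{\tilde f}H(Y)|>8\sqrt{vQ/n}\big)\le2^{-Q}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For $Q>n$ we have $R\le1$, and (i) is trivial. Let $Q\le n$. The median can leave an interval only if at least $Q/2$ block averages do. If each block average does so with probability at most $\pi$, this event has probability at most $2^Q\pi^{Q/2}$.

A block has at least $n/(2Q)$ elements. In (i), Chebyshev's inequality therefore allows $\pi=2/t^2$, and the moment bounds follow by integrating the tail. In (ii), write $f$ as a mixture in which $\tilde f$ has weight $1-Q/(32n)$. With probability at least $31/32$, a given block is drawn entirely from $\tilde f$. Conditionally on this, Chebyshev's inequality gives the bound $1/32$. Hence we may take $\pi=1/16$.
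\end{proof}

\begin{lem}\label{lem:select}
Let $\Xi_j:=\max_{j\le l\le J}(|\widehat\vt_l-\vt(f)|-\widehat v_l)_+$. For every $j\le J$,
\[
\E_f(\widehat\vt-\vt(f))^2\le50\,\E_f\Xi_j^2+50\chi\sigma_f2^jQ_j/n .
\]
\end{lem}

\begin{proof}
We have $|\widehat\vt_j-\vt(f)|\le\Xi_j+\widehat v_j$, and thus $\widehat A_j\le2\Xi_j+\widehat v_j$. By the definition of $\widehat\jmath$,
\[
|\widehat\vt_{\widehat\jmath}-\widehat\vt_j|\le\widehat A_{j\wedge\widehat\jmath}+\widehat v_{j\vee\widehat\jmath}\le2(\widehat A_j+\widehat v_j)\le4(\Xi_j+\widehat v_j).
\]
Hence $|\widehat\vt-\vt(f)|\le5(\Xi_j+\widehat v_j)$. It remains to use $\E_f\widehat\sigma=\sigma_f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mom}]
The identity follows from Fubini's theorem and $\E_fY^{a+it}=\M_c[f](t)\M_c[g](t)$. Moreover,
\[
y^{2c-1}f_Y(y)=\int x^{2a}f(x)(y/x)^{2c-1}g(y/x)\,dx\le G\sigma_f .
\]
Write $H[\Phi](y)=y^ah(\log y)$. Then $\E_fH[\Phi](Y)^2\le G\sigma_f\int h^2$, and Plancherel's identity gives the claim.
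\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Put $v_l^2:=\sigma_f2^lQ_l/n$ and $e_l:=|\widehat\vt_l-\vt_{k_l}(f)|$. Proposition~\ref{pr:mom} and Lemma~\ref{lem:mom}(i) give
\begin{equation}\label{eq:el}
\E_f(e_l-6v_l)_+^2\le36\cdot2^{-Q_l}v_l^2,\qquad\E_fe_l^4\le162\,v_l^4 .
\end{equation}
On $\Omega:=\{\widehat\sigma\ge\sigma_f/2\}$ we have $\widehat v_l\ge6v_l$. Therefore
\[
\Xi_j\le\bias_{k_j}(f)+\max_{l\le J}(e_l-6v_l)_++\one_{\Omega^c}\max_{l\le J}e_l .
\]
We bound the squared maxima by sums. By \eqref{eq:el} and the Cauchy--Schwarz inequality,
\[
\E_f\Xi_j^2\le3\bias_{k_j}(f)^2+C\sigma_f/n+C\sigma_f\log(en)\,\P_f(\Omega^c)^{1/2}.
\]
The ratio $\widehat\sigma/\sigma_f$ is an average of copies of $W$. Applying \eqref{eq:chernoff} to $\min(W,\tau_f)$ with $\delta=1/3$ gives $\P_f(\Omega^c)\le\exp(-n/(24\tau_f))$.

Given $k$ with $G\Delta(k)\le n$, let $j\ge0$ be minimal with $G\Delta(k)\le2^j$. Then $j\le J$, $k_j\ge k$, $2^j\le2(1+G\Delta(k))$ and $Q_j\le C\log(e+G\Delta(k))$. Lemma~\ref{lem:select} completes the proof.
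\end{proof}

\subsection{Proofs of Section~\ref{sec:mm}}

Except in the last proof, constants in $\lesssim$ and $\asymp$ may depend on $g,\Psi,c,s,L,\chi$ and fixed auxiliary functions, but not on $n$, $f$ or the level. We use three standard facts.
\begin{itemize}
\item[(F1)] Multiplication by a smooth function that is bounded together with all its derivatives is a bounded operator on $H^r$, for every $r\in\R$. The operator norm is unchanged if the function is translated.
\item[(F2)] For $0\le s<1$, the positive and negative parts of a real function satisfy $\|\delta^\pm\|_{H^s}\lesssim\|\delta\|_{H^s}$. This is immediate from the Gagliardo seminorm.
\item[(F3)] If $\phi$ is real and $|\phi''|\ge1$ on an interval $I$, then $|\int_Ie^{i\phi}A|\le C(\sup_I|A|+\int_I|A'|)$ with a numerical constant $C$. This is van der Corput's lemma; see \citet[Chapter~VIII, \S1.2]{S93}.
\end{itemize}
The probability density
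\begin{equation}\label{eq:w}
w(u):=\frac{2(u-\sin u)}{\pi u^3}\qquad\text{satisfies}\qquad\F w(t)=(1-|t|)_+^2,\qquad w(u)\asymp\jb u^{-2}.
\end{equation}
Under \ass{$\Psi$1}, the Cauchy--Schwarz inequality gives, for admissible $s$,
\begin{equation}\label{eq:bias}
\bias_k(h)\lesssim\|h^{[c]}\|_{H^s}\jb k^{-\beta},\qquad k\ge0 .
\end{equation}
Finally, let $\mathrm D(f_1,f_0):=\int(g*f_1-g*f_0)^2/(g*f_0)$ be the chi-square divergence. If an estimator has mean squared errors $R_0$ and $R_1$ at $f_0$ and $f_1$, then
\begin{equation}\label{eq:two}
|\vt(f_1)-\vt(f_0)|\le R_1^{1/2}+R_0^{1/2}\exp\big(n\mathrm D(f_1,f_0)/2\big).
\end{equation}
To see this, take $\E_{f_1}$ in the triangle inequality and apply Cauchy--Schwarz to $\E_{f_1}|\widehat\theta-\vt(f_0)|$. The likelihood ratio has second moment $(1+\mathrm D)^n$ under $f_0$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\nu=0$, then $\Delta(k)\lesssim\log(e+k)$ and $\beta=s+\gamma\ge\gamma$. So (ii) follows from Proposition~\ref{pr:mom} and \eqref{eq:bias}.

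Let $\nu>0$, so that $\Delta(k)\asymp k^{2\nu}$ for $k\ge1$. By Theorem~\ref{thm:oracle} the maximal risk is finite for each $n$. We may therefore assume that $n$ is large, and in particular that $Q_J\le n$. Choose $j\le J$ with $2^j\asymp(n/\log n)^{1-\rho}$. Then
\begin{equation}\label{eq:bal}
k_j^{-2\beta}\asymp2^j\log n/n\asymp(\log n/n)^\rho=:r_n^2 .
\end{equation}
If $c=1$, then $\tau_f=3/4$ and Theorem~\ref{thm:oracle} gives (i). Let $c\ne1$ and $f\in\D^s_c(L)$. By Lemma~\ref{lem:select} it suffices to show $\E_f\Xi_j^2\lesssim r_n^2$. At each level we treat the largest values of $X^{2a}$ as outliers.

\emph{Step 1: truncation.} Fix $l$ with $j\le l\le J$. Put $\pi_l:=Q_l/(32n)$ and choose $T$ with $\P_f(X^{2a}>T)=\pi_l$. Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Let
\[
f_1(x):=f(x)\zeta(\log(x^{2a}/T)),\quad f_2:=f-f_1,\quad\pi':=\textstyle\int f_2\le\pi_l,\quad\tilde f:=f_1/(1-\pi').
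\]
Then $f\ge(1-\pi_l)\tilde f$. Since $f_1$ vanishes where $x^{2a}>eT$ and $\pi'\le1/32$, we have $\sigma_{\tilde f}\le3\E_f\min(X^{2a},T)$. By (F1), the $H^s$-norms of $\tilde f^{[c]}$ and $f_2^{[c]}$ are bounded uniformly in $T$. By Cauchy--Schwarz and $f_2\le f$,
\[
|\vt_{k_j}(f_2)|=\Big|\int H_{k_j}\cdot(g*f_2)\Big|\le(\pi'\sigma_f2^j)^{1/2}\lesssim r_n .
\]
Now $\vt(f)-\vt(\tilde f)=\vt(f_2)-\pi'\vt(\tilde f)$, where $\pi'\lesssim\log n/n$ and $|\vt(\tilde f)|\lesssim1$. Together with \eqref{eq:bias} and \eqref{eq:bal}, this gives
\begin{equation}\label{eq:centre}
|\vt_{k_l}(\tilde f)-\vt(f)|\lesssim r_n .
\end{equation}

\emph{Step 2: the threshold.} The variables $W_i:=\min(X_i^{2a},T)\one\{U_i^{2a}\ge u_g\}$ lie in $[0,T]$ and satisfy $Y_i^{2a}\ge u_gW_i$. Their mean is at least $\frac12\E_f\min(X^{2a},T)\ge T\pi_l/2$. Apply \eqref{eq:chernoff} with $\delta=1/2$. Outside an event of probability $e^{-n\pi_l/16}=e^{-2(l+1)}$ we obtain
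\[
\widehat\sigma\ge\frac{u_g}{\E U^{2a}}\cdot\frac{\sigma_{\tilde f}}{12},\qquad\text{and hence}\qquad\widehat v_l\ge8\,(\sigma_{\tilde f}2^lQ_l/n)^{1/2}.
\]
By Lemma~\ref{lem:mom}(ii), the event $\Omega_l:=\{|\widehat\vt_l-\vt_{k_l}(\tilde f)|\le\widehat v_l\}$ therefore satisfies $\P_f(\Omega_l^c)\le2e^{-2(l+1)}$.

\emph{Step 3: conclusion.} We use \eqref{eq:centre} on $\Omega_l$ and $|\widehat\vt_l-\vt(f)|\le e_l+\bias_{k_j}(f)$ on $\Omega_l^c$. This gives $\Xi_j\le Cr_n+\max_{j\le l\le J}e_l\one_{\Omega_l^c}$. By \eqref{eq:el} and Cauchy--Schwarz,
\[
\E_f\Xi_j^2\lesssim r_n^2+n^{-1}\sum_{l\ge0}2^l(l+1)e^{-l}\lesssim r_n^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For $p\le0$ this is Theorem~\ref{thm:upper}, so let $p>0$. Fix $f\in\D^s_c(L)$. Write $\vt:=\vt(f)$, $\theta_j:=\E_fH[\Psi_j](Y)$, $m_j:=\E_fH[\Gamma_j](Y)$ and $u_o:=\log x_o$. By Proposition~\ref{pr:mom}, the second moments of $H[\Psi_j](Y)$ and $H[\Gamma_j](Y)$ are $\lesssim n\varsigma_j^2$ and $\lesssim n\mu_j^2$, respectively.

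\emph{Step 1: the local mass controls the bias.} By \eqref{eq:w}, $m_j=\int w(2^j(u-u_o))f^{[c]}(u)\,du$. Since $f\ge0$ and $w\asymp\jb\cdot^{-2}$,
\begin{equation}\label{eq:mono}
0\le m_i\lesssim m_l\qquad\text{for }i\ge l .
\end{equation}
Cauchy--Schwarz gives $m_j\lesssim2^{-j}(\int_{|t|\le2^j}\jb t^{-2s}dt)^{1/2}$. Thus
\begin{equation}\label{eq:mass}
m_j\lesssim2^{-j(s+1/2)}\quad\text{if }s<1/2,\qquad m_j\lesssim2^{-j}\sqrt{j+1}\quad\text{if }s\ge1/2 .
\end{equation}
For $i\ge1$ we have $\theta_i-\theta_{i-1}=\int\phi_if^{[c]}$, where
\[
\phi_i(u)=\frac1{2\pi}\int\big(K(2^{-i}t)-K(2^{1-i}t)\big)\Psi_o(-t)e^{it(u-u_o)}\,dt .
\]
The integrand is supported in $2^{i-2}\le|t|\le2^i$. Two integrations by parts and \ass{$\Psi$1$'$} show that $|\phi_i(u)|\lesssim2^{i(1-p)}\jb{2^i(u-u_o)}^{-2}$. Using $2^{i(1-p)}=\varsigma_i/\mu_i$, and \eqref{eq:bias} for the second bound, we get
\begin{equation}\label{eq:incr}
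|\theta_i-\theta_{i-1}|\lesssim\varsigma_i\,m_i/\mu_i,\qquad|\theta_j-\vt|\lesssim2^{-j\beta}.
\end{equation}

\emph{Step 2: for $s<1/2$ we have $\E_f(\widetilde\vt_{\widetilde\jmath}-\vt)^4\lesssim n^{-2\rho}$.} Let $j_*:=\lceil\log_2n/(2s+2\gamma)\rceil$. Then $\varsigma_{j_*}\asymp2^{-j_*\beta}\asymp n^{-\rho/2}$, and $m_{j_*}\lesssim\mu_{j_*}$ by \eqref{eq:mass}. Put $\epsilon:=\min(\kappa,\nu)/2$ and
\[
Z:=1+\sup_{j\ge0}2^{-\epsilon|j-j_*|}\Big(\frac{|\widetilde m_j-m_j|}{\mu_j}+\frac{|\widetilde\vt_j-\theta_j|}{\varsigma_j}\Big).
\]
Bounding the supremum by a sum, Lemma~\ref{lem:mom}(i) gives $\E_fZ^q\lesssim1$ for $q=4(2+\nu/\kappa)\le Q_o/2$. It therefore suffices to prove
\begin{equation}\label{eq:Z}
|\widetilde\vt_{\widetilde\jmath}-\vt|\lesssim Z^{2+\nu/\kappa}\varsigma_{j_*}.
\end{equation}

Suppose that $\widetilde\jmath>j_*$. Then $\mu_{\widetilde\jmath-1}<|\widetilde m_{j_*}|\lesssim Z\mu_{j_*}$, so $2^{\kappa(\widetilde\jmath-j_*)}\lesssim Z$. Hence
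\[
|\widetilde\vt_{\widetilde\jmath}-\theta_{\widetilde\jmath}|\le Z2^{(\epsilon+\nu)(\widetilde\jmath-j_*)}\varsigma_{j_*}\lesssim Z^{2+\nu/\kappa}\varsigma_{j_*},
\]
while $|\theta_{\widetilde\jmath}-\vt|\lesssim\varsigma_{j_*}$ by \eqref{eq:incr}.

Suppose that $\widetilde\jmath\le j_*$. Then $|\widetilde\vt_{\widetilde\jmath}-\theta_{\widetilde\jmath}|\le Z\varsigma_{j_*}$ because $\epsilon<\nu$. There is $l\le\widetilde\jmath$ with $|\widetilde m_l|\le\mu_{\widetilde\jmath}$. For $\widetilde\jmath<i\le j_*$, \eqref{eq:mono} and $\epsilon<\kappa$ give
\[
m_i\lesssim m_l\le\mu_{\widetilde\jmath}+Z2^{\epsilon(j_*-l)}\mu_l\le2Z2^{\epsilon(j_*-i)}\mu_i .
\]
By \eqref{eq:incr},
\[
|\theta_{\widetilde\jmath}-\vt|\lesssim\varsigma_{j_*}+Z\sum_{i\le j_*}2^{\epsilon(j_*-i)}\varsigma_i\lesssim Z\varsigma_{j_*}.
\]
This proves \eqref{eq:Z} in both cases.

\emph{Step 3: the preliminary test.} We have $\mu_{j_\circ}\asymp2^{-j_\circ}$ and $\varsigma_{j_\circ}\asymp2^{-j_\circ p}$. By Lemma~\ref{lem:mom}(i) there is an event $\Omega$ with $\P_f(\Omega^c)\le2n^{-4}$ on which
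\[
|\check m-m_{j_\circ}|\lesssim\mu_{j_\circ}\sqrt{\log n},\qquad|\check\vt-\theta_{j_\circ}|\lesssim\varsigma_{j_\circ}\sqrt{\log n}.
\]
In all cases $|\widehat\vt^\star-\vt|\le|\widetilde\vt_{\widetilde\jmath}-\vt|+|\check\vt-\vt|+\varsigma_{j_\circ}\log n$, and the right-hand side has a bounded fourth moment. For the first term this is Step~2, applied if necessary with a smaller admissible $s$; one below $1/2$ exists because $p>0$. Hence $\Omega^c$ contributes $O(n^{-2})$ to the risk, and we may assume that $n$ is large.

Let $s\ge1/2$. By \eqref{eq:mass} and \eqref{eq:incr}, $m_{j_\circ}\lesssim\mu_{j_\circ}\sqrt{\log n}$ and $|\theta_{j_\circ}-\vt|\lesssim\varsigma_{j_\circ}$. So on $\Omega$ we have $\check m\le\mu_{j_\circ}\log n$ and $|\check\vt-\vt|\le\varsigma_{j_\circ}\log n$. It follows that $|\widehat\vt^\star-\vt|\le|\widehat\vt-\vt|$ on $\Omega$, and Theorem~\ref{thm:upper} applies.

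Let $s<1/2$. Then $d:=j_*-j_\circ\asymp\log n$. The event $\{\check m>\mu_{j_\circ}\log n\}$ is covered by Step~2. On $\Omega\cap\{\check m\le\mu_{j_\circ}\log n\}$ we have $m_{j_\circ}\lesssim\mu_{j_\circ}\log n$. There, \eqref{eq:mono} and \eqref{eq:incr} give
\[
|\widehat\vt^\star-\vt|\lesssim\varsigma_{j_*}+\log n\sum_{i=j_\circ}^{j_*}\varsigma_i2^{-\kappa(i-j_\circ)}
\le\varsigma_{j_*}\big(1+(d+1)2^{-2\epsilon d}\log n\big)\lesssim n^{-\rho/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct two densities and apply \eqref{eq:two}. Let $\ell:=1$ for (i) and $\ell:=\log n$ for (ii). Let $\eta\in(0,1)$ be a small constant, on which the implicit constants do not depend. Put
\[
k:=(n/\ell)^{1/(2s+2\gamma)},\qquad\mathcal B:=\{t:\sqrt k\le|t|\le k\},\qquad I:=\int_{\mathcal B}\jb t^{2\gamma-2p}dt .
\]
Then $I\asymp k^{2\nu}$ if $\nu>0$, and $I\asymp\log n$ if $\nu=0$. Let $\xi:=\Psi/|\Psi|$, and define a real smooth function $\delta_0$ by
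\[
\F\delta_0=\xi A,\qquad A(t):=\Big(\frac{\eta\ell}{nI}\Big)^{1/2}\jb t^{2\gamma-p}\one_{\mathcal B}(t).
\]
Direct computation, with Cauchy--Schwarz for the last bound, gives
\begin{equation}\label{eq:d0}
\|\delta_0\|_{H^{-\gamma}}^2=\eta\ell/n,\qquad\|\delta_0\|_{H^s}^2\lesssim\eta,\qquad\|\delta_0\|_\infty\lesssim\sqrt\eta\,k^{1/2-s}.
\end{equation}

\emph{Step 1: localisation.} Fix an even $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$ and $\F\zeta\ge0$. Then $P(dy):=\F\zeta(y)\,dy/(2\pi)$ is a probability measure with finite moments of all orders. For $R\ge1$ put $\delta_1:=\zeta(\cdot/R)\delta_0$. If $\Lambda$ is the Lipschitz constant of $\xi$, then
\begin{align*}
\int\overline\Psi\,\F\delta_1&=\iint A(t)\,|\Psi(t+y/R)|\operatorname{Re}\big(\overline{\xi(t+y/R)}\xi(t)\big)\,P(dy)\,dt\\
&\ge\iint A(t)\,|\Psi(t+y/R)|\,(1-\Lambda|y|/R)\,P(dy)\,dt .
\end{align*}
By \ass{$\Psi$1} and Peetre's inequality, $\jb y^{-|p|}\lesssim\jb t^p|\Psi(t+y/R)|\lesssim\jb y^{|p|}$ uniformly in $R\ge1$. We can therefore fix $R$, independently of $n$ and $\eta$, such that
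\[
\int\overline\Psi\,\F\delta_1\gtrsim\int A(t)\jb t^{-p}dt=(\eta\ell I/n)^{1/2}.
\]
Fix $\zeta_0\in C_c^\infty(\R)$ with $\int e^{-au}\zeta_0(u)\,du=1$. Put $r:=\int e^{-au}\delta_1(u)\,du$ and $\delta:=\delta_1-r\zeta_0$. By duality, $|r|\lesssim\|\delta_0\|_{H^{-\gamma}}$. Define $h$ by $h^{[c]}=\delta$. Then $\int h=0$, and $\delta$ is supported in a fixed compact set. Since $I\to\infty$, for large $n$ we have
\begin{equation}\label{eq:sep}
\vt(h)^2\gtrsim\eta\ell I/n\asymp\eta\begin{cases}(\ell/n)^\rho,&\nu>0,\\ \ell\log n/n,&\nu=0.\end{cases}
\end{equation}

\emph{Step 2: the two densities.} By (F1) and \eqref{eq:d0}, $\|\delta\|_{H^s}\lesssim\sqrt\eta$. Consequently $\int(1+x^{2a})|h(x)|\,dx\lesssim\sqrt\eta$.

If $s\ge1/2$, then also $\|\delta\|_\infty\lesssim\sqrt\eta$, and we take $f_0:=f_o$ and $f_1:=f_o+h$. If $s<1/2$, we put $\mu:=\int h^+=\int h^-$ and take
\[
f_0:=(1-\mu)f_o+h^-,\qquad f_1:=(1-\mu)f_o+h^+ .
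\]
Let $\eta$ be small. In both cases, using (F2) in the second, $f_0$ and $f_1$ are densities in $\D^s_c(L_o(s))$. They satisfy $f_1-f_0=h$ and $f_0\ge f_o/2$.

\emph{Step 3: the divergence.} The variable $\log U$ lies in some bounded interval with probability at least $1/2$. Hence $(g*f_0)^{[1]}(z)\gtrsim\jb z^{-2}(1+e^{2az})^{-1}$. By Plancherel's identity and \ass{G1$'$},
\[
\mathrm D(f_1,f_0)\lesssim\sum_{b\in\{1,c\}}\int\jb z^2(g*h)^{[b]}(z)^2dz
\lesssim\sum_{b\in\{1,c\}}\big(\|h^{[b]}\|_{H^{-\gamma}}^2+\|u\,h^{[b]}(u)\|_{H^{-\gamma}}^2\big).
\]
Each of the functions $h^{[b]}(u)$ and $uh^{[b]}(u)$ is the sum of $\delta_0$ times a fixed test function and $r$ times a fixed test function. So (F1) and \eqref{eq:d0} give $n\mathrm D(f_1,f_0)\le C_1\eta\ell$.

For $\ell=1$, \eqref{eq:two} and \eqref{eq:sep} prove (i). For (ii), choose $\eta$ so small that also $C_1\eta<\rho'-\rho$. Since $f_0=f_o$, the last term in \eqref{eq:two} is at most $n^{-(\rho'-C_1\eta)/2}=o(n^{-\rho/2})$. Now \eqref{eq:sep} proves (ii).
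\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:counter}]
It suffices to show $\|H_k\|_\infty\lesssim k^\gamma$ for $k\ge1$. The risk is then $\lesssim k^{1-2s}+k^{2\gamma}/n$ by \eqref{eq:bias}. In (i),
\[
2\pi H_k(y)=\int_{-k}^k(1+it)e^{-it|t|+it\log y}dt ,
\]
and (F3) on $[-k,0]$ and on $[0,k]$ gives the bound.

For (ii), take an odd smooth real function $\theta$ with $\theta(t)=0$ for $|t|\le1$ and $\theta(t)=t|t|$ for $|t|\ge2$. Define the real bounded function
\[
\phi(u):=\frac1{2\pi}\int\jb t^{-2}e^{i(\theta(t)-tu)}dt .
\]
We claim that $|\phi(u)|\lesssim\jb u^{-2}$. For large $|u|$, split the amplitude using the factor $K(4t/|u|)$. On the support of this factor $|\theta'(t)-u|\ge|u|/2$, and $\theta''$ and $\theta'''$ are bounded. The amplitude $\jb t^{-2}K(4t/|u|)$ and its first two derivatives are bounded in $L^1$. Two integrations by parts therefore give $O(u^{-2})$. The remaining amplitude is supported in $|t|\ge|u|/8$, and its supremum and total variation are $O(u^{-2})$. So (F3) gives $O(u^{-2})$ for this part as well.

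By \eqref{eq:w}, $g^{[1]}:=(1-\eta)w+\eta\phi$ is non-negative and bounded for small $\eta>0$. We have
\[
\M_1[g](t)=(1-\eta)(1-|t|)_+^2+\eta\jb t^{-2}e^{i\theta(t)} .
\]
Thus $g$ is a density that satisfies \ass{G0}, and \ass{G1} with $\gamma=2$. For $|t|\ge2$ we have $1/\M_1[g](t)=\eta^{-1}\jb t^2e^{-it|t|}$. As $\Psi\equiv1$, (F3) gives $\|H_k\|_\infty\lesssim k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Here constants depend only on $g$, $c$ and $L$. Write $\D^s:=\D^s_c(L)$, and let $A_n$ and $B_n$ be the left-hand and right-hand sides of the claim. The classes $\D^s$ are convex and nested.

\emph{Step 1: $B_n\lesssim A_n$.} Let $\psi(s')\le\psi(s)$ and $\ell:=1+\log(\psi(s)/\psi(s'))$. Take $f_0\in\D^{s'}$ and $f_1\in\D^s$ such that $h:=g*(f_1-f_0)$ satisfies $N(h)^2\le\ell/n$. Put
\[
\lambda_m:=\frac{\|h^{[1]}\|_{L^2[m,m+1]}}{(1+e^{am})N(h)},
\]
with $\lambda_m:=0$ if $N(h)=0$. Then $\sum_m\lambda_m(1+e^{am})^2\le1$. Increase $\lambda_0$ so that $\sum_m\lambda_m=1$; the weighted sum stays at most $5$.

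With the standard normal density $\varphi$, define the density $f_*$ by $f_*^{[1]}:=\sum_m\lambda_m\varphi(\cdot-m)$. We have $\|f_*^{[c]}\|_{H^{s_1}}\le C_{c,s_1}\sum_m\lambda_me^{am}$ and $\sigma_{f_*}\le C_c\sum_m\lambda_me^{2am}$. So $f_*\in\D^{s_1}_c(L_1)$ for some $L_1=L_1(c,s_1)$. In particular, the classes $\D^s$ have a common element. Moreover, $(g*f_*)^{[1]}\ge c_g\lambda_m$ on $[m,m+1]$, with $c_g>0$ depending only on $g$.

Let $\eta:=\min(1/2,\sqrt{c_g})$ and $\tilde f_i:=(1-\eta)f_*+\eta f_i$. Then $\tilde f_0\in\D^{s'}$, $\tilde f_1\in\D^s$, and
\[
\mathrm D(\tilde f_1,\tilde f_0)\le\frac{2\eta^2}{c_g}\sum_m\frac{\|h^{[1]}\|_{L^2[m,m+1]}^2}{\lambda_m}\le2N(h)^2\le\frac{2\ell}n .
\]
By \eqref{eq:two}, $\eta|\vt(f_1)-\vt(f_0)|\le A_n(\psi(s)+\psi(s')e^\ell)=(1+e)A_n\psi(s)$.

\emph{Step 2: a variance bound.} We have $f_Y^{[1]}(z)=\E_fg^{[1]}(z-\log X)$. Hence \ass{G0$'$} gives, for every density $f$ with $\sigma_f\le L$,
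\begin{equation}\label{eq:amalg}
\sum_m(1+e^{am})^2\operatorname*{ess\,sup}_{[m,m+1]}f_Y^{[1]}\le C_0 .
\end{equation}
By Cauchy--Schwarz, $f_Y$ belongs to the Banach space $\mathbb B$ of real functions with $N(h)<\infty$. This space is a weighted $\ell^1$-sum of $L^2$-spaces. So every continuous linear functional $\Lambda$ on $\mathbb B$ has the form $\Lambda h=\int Hh$, with $\|H\circ\exp\|_{L^2[m,m+1]}\le(1+e^{am})\|\Lambda\|$ for all $m$. By \eqref{eq:amalg},
\begin{equation}\label{eq:dual}
\E_fH(Y)^2\le C_0\|\Lambda\|^2 .
\end{equation}

\emph{Step 3: dyadic classes.} To prove $A_n\lesssim B_n$, let $B_n<B<\infty$. Let $\mathcal J$ be the finite set $\{\lceil\log_2\psi(s)\rceil:s\in S\}$. For $j\in\mathcal J$ let $\mathbb F_j$ be the union of all $\D^s$ with $\psi(s)\le2^j$; this set is convex. For $l,j\in\mathcal J$ put $\ell:=1+|l-j|$, $\varepsilon:=\sqrt{\ell/n}$ and $R:=2B\,2^{l\vee j}$. We claim that
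\begin{equation}\label{eq:pair}
|\vt(f)-\vt(f')|\le R\qquad\text{if }f\in\mathbb F_l,\ f'\in\mathbb F_j,\ N(g*(f-f'))\le\varepsilon .
\end{equation}
Indeed, $f$ and $f'$ lie, in some order, in classes $\D^s$ and $\D^{s'}$ with $\psi(s')\le\psi(s)\le2^{l\vee j}$ and $\psi(s')\le2^{l\wedge j}$. Put $y:=1+\log(\psi(s)/\psi(s'))$ and $z:=2^{l\vee j}/\psi(s)\ge1$. Then
\[
\ell\le1+\log_2z+\log_2(\psi(s)/\psi(s'))\le4yz .
\]
Mixing both densities with a common element shows that $\omega(\lambda\varepsilon';s,s')\le\lambda\,\omega(\varepsilon';s,s')$ for $\lambda\ge1$. Hence $\omega(\varepsilon;s,s')\le2\sqrt z\,B\psi(s)\le R$, which proves \eqref{eq:pair}.

\emph{Step 4: one-sided estimators.} Consider the convex set
\[
\big\{(g*(f-f'),\vt(f)-\vt(f')):f\in\mathbb F_l,\ f'\in\mathbb F_j\big\}\subseteq\mathbb B\times\R .
\]
It contains the origin. By \eqref{eq:pair} it is disjoint from the open convex set $\{N<\varepsilon\}\times(R,\infty)$. By the Hahn--Banach theorem there is a pair $(\Lambda,\lambda)\ne0$ with $\lambda\ge0$ and
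\[
\lambda(\vt(f)-\vt(f'))-\Lambda(g*(f-f'))\le\lambda R-\varepsilon\|\Lambda\|\qquad\text{for all }f\in\mathbb F_l,\ f'\in\mathbb F_j .
\]
Taking $f=f'$ gives $\varepsilon\|\Lambda\|\le\lambda R$. So $\lambda>0$, and we normalise $\lambda=1$. Let $H$ represent $\Lambda$, and put $d:=\sup_{f\in\mathbb F_l}(\vt(f)-\E_fH(Y))$. Then
\[
\vt(f)\le\E_fH(Y)+d\quad\text{on }\mathbb F_l,\qquad\E_fH(Y)+d\le\vt(f)+R\quad\text{on }\mathbb F_j .
\]
By \eqref{eq:dual}, $\E_fH(Y)^2\le C_0R^2n/\ell$. Define
\[
T^+_{lj}:=\Med_{4\ell}(H)+d+12\sqrt{C_0}R,\qquad e^+_{lj}:=\big(|\Med_{4\ell}(H)-\E_fH(Y)|-12\sqrt{C_0}R\big)_+ .
\]
Lemma~\ref{lem:mom}(i) gives $\E_f(e^+_{lj})^2\lesssim B^24^{l\vee j}2^{-4|l-j|}$. Furthermore,
\[
\vt(f)\le T^+_{lj}+e^+_{lj}\quad\text{on }\mathbb F_l,\qquad T^+_{lj}\le\vt(f)+CB2^{l\vee j}+e^+_{lj}\quad\text{on }\mathbb F_j .
\]
The same construction for $-\vt$ yields $T^-_{lj}$ and $e^-_{lj}$ with the same moment bound and
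\[
\vt(f)\ge T^-_{lj}-e^-_{lj}\quad\text{on }\mathbb F_l,\qquad T^-_{lj}\ge\vt(f)-CB2^{l\vee j}-e^-_{lj}\quad\text{on }\mathbb F_j .
\]

\emph{Step 5: selection.} Put $T^+_l:=\min_jT^+_{lj}$ and $T^-_l:=\max_jT^-_{lj}$. Let $\widehat l$ minimise $B2^l+(T^-_l-T^+_l)_+$ over $\mathcal J$, and set $\widehat\theta:=(T^+_{\widehat l}+T^-_{\widehat l})/2$.

Let $f\in\D^s$ and $i:=\lceil\log_2\psi(s)\rceil$, so that $f\in\mathbb F_i$. Let $e_*$ be the maximum of all $e^\pm_{ij}$ and $e^\pm_{ji}$, $j\in\mathcal J$. Summing the moment bounds gives $\E_fe_*^2\lesssim B^24^i$. Since $T^-_i-T^+_i\le2e_*$,
\[
B2^{\widehat l}+(T^-_{\widehat l}-T^+_{\widehat l})_+\le B2^i+2e_* .
\]
Consequently,
\[
\widehat\theta\le T^+_{\widehat li}+(T^-_{\widehat l}-T^+_{\widehat l})_+\le\vt(f)+C(B2^i+e_*),
\]
and the corresponding lower bound holds by symmetry. Thus $\mathcal R_n(\widehat\theta;s,L)\lesssim B^2\psi(s)^2$ for all $s\in S$. Letting $B\downarrow B_n$ completes the proof.
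\end{proof}

\end{document}
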